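\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\medskip}

\title{Products of loxodromic conjugacy classes in real semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when $k\geqslant 3$ loxodromic conjugacy classes of a real semisimple Lie group contain elements whose product is the identity. For simple groups with trivial center, obstructions occur only for orthogonal, unitary and quaternionic unitary groups of signature $(p,q)$ with $p>3q$, and we describe them explicitly.
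\end{abstract}

\section{Introduction}

A flat $G$-bundle on a sphere with $k$ holes determines $k$ conjugacy classes in the group $G$, one for each boundary component. The \emph{multiplicative Horn problem}, which is the existence part of the Deligne--Simpson problem, asks which classes $\cC_1,\dots,\cC_k$ arise in this way. In other words, it asks when one can solve
\begin{equation}\label{horn}
g_1g_2\cdots g_k=1,\qquad g_i\in\cC_i .
\end{equation}
For compact groups the answer is a system of linear inequalities, found by Agnihotri and Woodward \cite{AW} and Belkale \cite{B} for ${\rm SU}(n)$, and by Teleman and Woodward \cite{TW} in general. For ${\rm GL}(n,\C)$ we refer to Simpson \cite{Si} and Crawley-Boevey \cite{CB}.

Much less is known for noncompact real forms. Elliptic classes of ${\rm PU}(2,1)$ were treated by Paupert \cite{P} and Marc-Zwecker \cite{MZ}, who also studies ${\rm PU}(n,1)$. Falbel and Wentworth proved in \cite{FW} that \eqref{horn} can be solved for any $k\geqslant3$ \emph{loxodromic} classes of isometries of the complex or quaternionic hyperbolic plane. Their argument rests on the properness of the product map, a feature of rank one. The same statement for split and complex groups follows from the Gauss decomposition theorem of Ellers and Gordeev \cite{EG}. To our knowledge the loxodromic problem was open in general, and already for complex hyperbolic 3-space and the octonionic plane.

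We solve it here for every connected semisimple real Lie group $G$ with finite center and no compact factor. Let $G=KAN$ be an Iwasawa decomposition and $M$ the centralizer of $A$ in $K$. An element is \emph{loxodromic} if it is conjugate to $ma$, where $m\in M$ and $a\in A$ is regular. We call $m$ and $a$ its rotation and translation parts. For an indivisible restricted root $\alpha$ with root group $N_\alpha$, let $R_\alpha$ be the set of elements of $K$ which normalize $A$ and belong to $N_{-\alpha}(N_\alpha\setminus\{1\})N_{-\alpha}$. Taking the product over the positive indivisible roots, we obtain a compact subset of $M$:
\begin{equation}\label{defS}
S=\prod_{\alpha>0}R_\alpha R_\alpha .
\end{equation}
We write $S^j$ for the set of products of $j$ elements of $S$.

\begin{thm}\label{main}
Let $k\geqslant3$, and let $\cC_i$ be the conjugacy class of $m_ia_i$, where $m_i\in M$ and $a_i\in A$ is regular. Then \eqref{horn} has a solution if and only if there are conjugates $m_i'$ of $m_i$ in $M$ such that
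$$m_1'm_2'\cdots m_k'\in S^{k-2}.$$
\end{thm}

Thus the translation parts play no role, and what remains is a Horn problem in the compact group $M$. To make the criterion explicit we compute $S$. In ${\rm SO}_0(p,q)$, ${\rm SU}(p,q)$ and ${\rm Sp}(p,q)$, an element of $M$ has the form $(c_1,\dots,c_q;\rho)$, where the $c_i$ are unit scalars and $\rho$ is a unitary matrix of size $p-q$, over $\R$, $\C$ and $\HH$ respectively. Denote by $\rk(\rho)$ the rank of $\rho-I$. Over $\C$, let $\Psi(\rho)$ be the sum of the arguments of the eigenvalues, taken in $[0,2\pi)$. Over $\HH$, the eigenvalues are conjugate to numbers $e^{i\psi}$ with $\psi\in[0,\pi]$, and we let $\Theta(\rho)$ be the sum of these angles.

\begin{thm}\label{explicit}
(1) Let $G$ be ${\rm SO}_0(p,q)$, ${\rm SU}(p,q)$ or ${\rm Sp}(p,q)$ with $p>q\geqslant1$, and let $d=2q(k-2)$. Then $(c_1,\dots,c_q;\rho)\in M$ belongs to $S^{k-2}$ if and only if:
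\begin{enumerate}
\item[(a)] $\rk(\rho)\leqslant d$, for ${\rm SO}_0(p,q)$, and for ${\rm Sp}(p,q)$ when $q\geqslant2$;
\item[(b)] either $\rk(\rho)<d$, or $\rk(\rho)=d$ and $c_1\cdots c_q\,e^{i\Psi(\rho)/2}=(-1)^{d/2}$, for ${\rm SU}(p,q)$;
\item[(c)] $\rk(\rho)\leqslant d$ and $\Theta(\rho)+2\Theta(c_1)\leqslant d\pi$, for ${\rm Sp}(p,1)$.
\end{enumerate}
(2) Let $G$ be simple and linear. If its Lie algebra is not isomorphic to $\mf{so}(p,q)$, $\mf{su}(p,q)$ or $\mf{sp}(p,q)$ with $p>q$, then $S=M$.
\end{thm}

As a consequence we find exactly how far the theorem of Falbel and Wentworth extends.

\begin{cor}\label{adjoint}
Let $G$ be simple with trivial center, and let $k\geqslant3$. Equation \eqref{horn} has a solution for all loxodromic classes if and only if the Lie algebra of $G$ is none of the following:
$$\mf{so}(p,q)\ \mbox{ with } p>(2k-3)q+1,\qquad \mf{su}(p,q),\ \mf{sp}(p,q)\ \mbox{ with } p>(2k-3)q.$$
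\end{cor}

For instance, the hyperbolic spaces in which every triple of loxodromic classes is realized are ${\rm H}^n_\R$ for $n\leqslant4$, ${\rm H}^n_\C$ and ${\rm H}^n_\HH$ for $n\leqslant3$, and the octonionic plane.

The proof of Theorem \ref{main} amounts to cutting the $k$-holed sphere into $2k-4$ ideal triangles whose vertices are decorated flags, as Fock and Goncharov do for split groups \cite{FG}. Each triangle contributes an arbitrary translation but only a restricted rotation, and two triangles together contribute exactly $SA$. In ${\rm PU}(2,1)$ this rotation is Cartan's angular invariant; the corresponding eigenvalue computation appears in Paupert and Will \cite[Section 7.1]{PW}. In general we find it from a real version of Lusztig's factorization of unipotent elements \cite{L}. Passing in this way from $G$ to the normalizer of a torus is the idea of abelianization \cite{GMN}, developed in \cite{IM} for complex reductive groups and in \cite{GK} over skew fields. In our setting the contribution of a triangle is compact modulo $A$. This is what allows us to pass from generic solutions to all solutions, with no properness assumption.

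Section \ref{sec-compact} collects some facts about compact groups, and Section \ref{sec-groups} introduces the sets $R_\alpha$. Theorem \ref{main} is proved in Section \ref{sec-polygons}. The two parts of Theorem \ref{explicit} are the subject of Sections \ref{sec-classical} and \ref{sec-other}, and Corollary \ref{adjoint} is deduced in Section \ref{sec-adjoint}.

\section{Some classical facts on compact groups}\label{sec-compact}

Let $\F$ be $\R$, $\C$ or $\HH$, with scalars acting on $\F^n$ on the right. For a nonzero vector $v$ and a unit scalar $\lambda$, the \emph{reflection} $\rho(v,\lambda)$ is the map which fixes $v^\perp$ pointwise and sends $v$ to $v\lambda$. We allow $\lambda=1$.

\begin{prop}\label{reflections}
(1) A product of $d$ reflections satisfies $\rk\leqslant d$. Every unitary matrix $\rho$ is a product of $\rk(\rho)$ reflections, and $\rk(\rho)$ is even when $\rho\in{\rm SO}(n)$.\\
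(2) Let $\F=\C$ and $\rho=\rho(v_1,e^{i\beta_1})\cdots\rho(v_d,e^{i\beta_d})$, with $\beta_j\in[0,2\pi]$. If $\rk(\rho)=d$, then $\Psi(\rho)=\sum\beta_j$.\\
(3) On ${\rm Sp}(n)$ we have $\Theta(\rho\rho')\leqslant\Theta(\rho)+\Theta(\rho')$.\\
(4) If $\rho\in{\rm Sp}(n)$ and $\rk(\rho)\leqslant2$, then $\rho$ is a product of two reflections of angle $\Theta(\rho)/2$. If $c\in{\rm Sp}(1)$ and $\Theta(c)\leqslant2\theta\leqslant\pi$, then $c$ is a product of two elements of angle $\theta$.
\end{prop}

\Pf (1) This follows from the normal forms of orthogonal and unitary matrices.

(2) The assumption forces the $v_j$ to be independent and the $\beta_j$ to lie in $(0,2\pi)$. Conversely, all such data give $\rk(\rho)=d$. Indeed, calling the factors $\rho_j$, we have $\rho-I=\sum_j(\rho_j-I)\rho_{j+1}\cdots\rho_d$, and the $j$-th term takes its values in $\C v_j$; so a fixed vector of $\rho$ is orthogonal to all the $v_j$. These data form a connected set. On it, $\Psi(\rho)-\sum\beta_j$ is continuous, with values in $2\pi\mathbb{Z}$, and it vanishes when the $v_j$ are orthogonal.

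(3) Embed ${\rm Sp}(n)$ in ${\rm U}(2n)$, so that $2\Theta$ is the sum of the angular distances from the eigenvalues to $1$. Write $\rho'=\exp X$, where $X$ has trace norm $2\Theta(\rho')$. Along the analytic path $\rho\exp(tX)$, the speeds of the eigenvalues are the moduli of the diagonal entries of $X$ in an orthonormal eigenbasis. Their sum is at most the trace norm of $X$.

(4) If $\rk(\rho)\leqslant1$, take a square root. Otherwise we may assume that $\rho=\diag(e^{i\psi},e^{i\psi'})$ with $\psi,\psi'\in[0,\pi]$. Set $\beta=(\psi+\psi')/2$. As $v'\in\C^2$ moves from $v^\perp$ to $v$, the trace of $e^{-i\beta}\rho(v,e^{i\beta})\rho(v',e^{i\beta})\in{\rm SU}(2)$ goes from $2$ to $2\cos\beta$. It therefore takes the value $2\cos((\psi-\psi')/2)$, and the product of the two reflections is then conjugate to $\rho$. Similarly, the angle of a product of two unit quaternions of angle $\theta$ varies continuously from $0$ to $2\theta$. \EPf

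Let now $H$ be a compact, simply connected simple group. Its conjugacy classes are parametrized, via the exponential map, by a closed alcove $\mf A$. For $I\subset\mf A$, denote by $E(I)$ the union of the corresponding classes. Meinrenken and Woodward proved that the set of $(\xi_1,\dots,\xi_b)\in\mf A^b$ such that $1\in E(\xi_1)\cdots E(\xi_b)$ is a convex polytope (\cite{MW}; see also \cite{TW}). As inversion of classes is a linear map of $\mf A$, slicing and projecting this polytope gives the following.

\begin{prop}\label{convex}
If $I_1,\dots,I_b\subset\mf A$ are convex, then $E(I_1)\cdots E(I_b)=E(I)$ for a convex set $I\subset\mf A$.
\end{prop}

\section{Semisimple groups and their loxodromic elements}\label{sec-groups}

\subsection{Basic definitions}

We refer to \cite{H,K} for the structure theory. Let $M'$ be the normalizer of $A$ in $K$, and $W=M'/M$ the Weyl group. Write $L=MA$, $P=LN$ and $P^-=LN^-$, where $N^-$ is opposite to $N$. We fix a representative $\dot w_0\in M'$ of the longest element $w_0\in W$, and set $D=\dot w_0L$. Let $\Phi$ be the set of indivisible restricted roots and $\Phi^+$ the set of positive ones. For $\alpha\in\Phi$, put $N_\alpha=\exp(\mf g_\alpha\oplus\mf g_{2\alpha})$. We will use the Bruhat decomposition in the following form.

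\begin{enumerate}
\item[(B1)] $G$ is the disjoint union of the sets $NxN$, for $x\in M'A$. The set $NDN$ is open and dense, its complement is the zero set of a real analytic function, and on it the component $x$ varies continuously.
\item[(B2)] If $x,x'\in M'A$ represent elements of $W$ whose lengths add, then $NxNx'N=Nxx'N$.
\item[(B3)] If $\alpha$ is simple and $r\in M'$ represents the reflection $s_\alpha$, then $P^-rP^-=N_{-\alpha}rP^-$ and $N\cap P^-rP^-=N_\alpha\setminus\{1\}$.
\end{enumerate}
Statements (B1) and (B2) also hold with $N^-$ in place of $N$.

\subsection{Loxodromic classes}

Call $\ell=ma\in L$ \emph{regular} if $\alpha(\log a)\neq0$ for all $\alpha\in\Phi$. Then $\Ad(\ell)$ has no eigenvalue of modulus $1$ on the Lie algebras of $N$ and $N^-$. This has three standard consequences.

\begin{enumerate}
\item[(L1)] Every element of $\ell N$ is conjugate to $\ell$.
\item[(L2)] The map $G\times L\to G$, $(x,\ell)\mapsto x\ell x^{-1}$, is a submersion wherever $\ell$ is regular.
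\item[(L3)] For $x\in M'$, the point $xP$ is an isolated fixed point of $\ell$ in $G/P$.
\end{enumerate}

\subsection{The sets $R_\alpha$ and their double products}

The groups $N_\alpha$ and $N_{-\alpha}$ generate a simple subgroup $G_\alpha$ of real rank one. Set $A_\alpha=A\cap G_\alpha$ and $M_\alpha=M\cap G_\alpha$. By the Bruhat decomposition of $G_\alpha$, each $u\in N_\alpha\setminus\{1\}$ lies in $N_{-\alpha}\,n(u)\,N_{-\alpha}$ for a unique $n(u)\in(M'\cap G_\alpha)A_\alpha$, which represents $s_\alpha$. These are the elements denoted $m(u)$ in \cite[6.1]{BT}. By definition, $R_\alpha$ consists of those $n(u)$ which lie in $K$.

\begin{lem}\label{R}
(1) The elements $n(u)$ form the set $R_\alpha A_\alpha$. The set $R_\alpha$ is compact and nonempty, and it is connected if $\dim N_\alpha>1$.\\
(2) If $x\in M'$ represents $w$, then $xR_\alpha x^{-1}=R_{w\alpha}$. Moreover $R_\alpha^{-1}=R_\alpha=R_{-\alpha}$.
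\end{lem}

\Pf By uniqueness, $n(xux^{-1})=xn(u)x^{-1}$ for $x\in M'A$, and $n(u^{-1})=n(u)^{-1}$. In particular $n(aua^{-1})=n(u)a^{-2}$ for $a\in A_\alpha$. Hence the $n(u)$ form $R_\alpha A_\alpha$, and $R_\alpha$ is a continuous image of $(N_\alpha\setminus\{1\})/A_\alpha$, which is a sphere. Finally, any $r\in R_\alpha$ lies in $rR_\alpha r^{-1}=R_{-\alpha}$. \EPf

Thus $S_\alpha=R_\alpha R_\alpha$ is a compact subset of $M_\alpha$ containing $1$, stable under inversion and under conjugation by $M$. Conjugation-invariant subsets commute with each other, so the order of the factors in \eqref{defS} does not matter. The set $S$ is also compact and stable under inversion and conjugation. A finite covering $G\to\overline G$ maps $M$, $R_\alpha$ and $S$ onto the corresponding subsets of $\overline G$.

\section{Conjugacy classes and ideal polygons}\label{sec-polygons}

\subsection{Bruhat components of unipotent elements}

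The contribution of an ideal triangle will be described by the set
$$T=\{t\in D\ :\ N\cap N^-tN^-\neq\emptyset\}.$$
It is stable under inversion and under conjugation by $L$. It is also stable under conjugation by $D$: given $t\in T$, any $x\in D$ can be written $x=\ell t$ with $\ell\in L$, and then $xtx^{-1}=\ell t\ell^{-1}$. Therefore
\begin{equation}\label{commute}
xT=Tx\quad\mbox{for all }x\in L\cup D.
\end{equation}

\begin{prop}\label{T}
Let $w_0=s_{\alpha_1}\cdots s_{\alpha_l}$ be a reduced expression. Then
$$T=R_{\alpha_1}\cdots R_{\alpha_l}A\qquad\mbox{and}\qquad T^2=SA.$$
\end{prop}

\Pf Recall that the roots $\gamma_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$ enumerate $\Phi^+$. Set $T_0=R_{\alpha_1}\cdots R_{\alpha_l}A$, and call $u\in N$ \emph{factorizable} if $u=u_1\cdots u_l$ with $u_j\in N_{\alpha_j}\setminus\{1\}$. By (B2), such an element lies in $N^-n(u_1)\cdots n(u_l)N^-$. By Lemma \ref{R}, the products $n(u_1)\cdots n(u_l)$ form the set
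$$R_{\alpha_1}A_{\alpha_1}\cdots R_{\alpha_l}A_{\alpha_l}=A_{\gamma_1}\cdots A_{\gamma_l}\,R_{\alpha_1}\cdots R_{\alpha_l}=T_0.$$
Hence $T_0\subset T$. Now $T_0$ is closed, and the Bruhat component is continuous on the open subset $N\cap N^-DN^-$ of $N$. To obtain $T\subset T_0$ it is therefore enough to show that factorizable elements are dense in $N$.

Fix $r_j\in R_{\alpha_j}$. For $v=(v_1,\dots,v_l)$ in $V=N_{-\alpha_1}\times\cdots\times N_{-\alpha_l}$, set $x_j(v)=v_1r_1\cdots v_jr_j$. By (B3) and induction, for any elements $h_j\in P^-r_jP^-$ there is $v\in V$ such that
\begin{equation}\label{gallery}
h_1\cdots h_jP^-=x_j(v)P^-\quad\mbox{for all }j.
\end{equation}
In particular the points $x_l(v)P^-$ fill the open dense cell $P^-\dot w_0P^-/P^-$.

Let $V'$ be the set of $v$ such that $x_j(v)\in NP^-$ for all $j$. As $NP^-=NDN\dot w_0^{-1}$, its complement is the zero set of an analytic function on the connected manifold $V$. It is nonempty, by \eqref{gallery} applied to elements $h_j\in N_{\alpha_j}\setminus\{1\}$. So $V'$ is dense in $V$. For $v\in V'$, write $x_j(v)P^-=y_jP^-$ with $y_j\in N$, and put $y_0=1$. Then $y_{j-1}^{-1}y_j\in N\cap P^-r_jP^-$, so $y_l$ is factorizable by (B3). The points $y_lP^-$ obtained in this way are dense in $G/P^-$, and $N\to G/P^-$ is an open embedding. This proves that $T=T_0$.

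Finally,
$$T^2=TT^{-1}=R_{\alpha_1}\cdots R_{\alpha_l}R_{\alpha_l}\cdots R_{\alpha_1}A.$$
By Lemma \ref{R}, $R_\alpha\big(\prod_\gamma S_\gamma\big)R_\alpha=\big(\prod_\gamma S_{s_\alpha\gamma}\big)S_\alpha$ for any family of roots $\gamma$. Applying this from the middle outwards gives $T^2=S_{\gamma_l}\cdots S_{\gamma_1}A=SA$. \EPf

\subsection{Ideal triangles}

A \emph{decorated flag} is a point of $G/N$. The group $G$ acts on decorated flags on the left, and $L$ acts on the right. We say that $X=xN$ and $Y=yN$ are \emph{transverse} if $x^{-1}y\in NdN$ for some $d\in D$, and we then write $\delta(X,Y)=d$. Transversality depends only on the images of $X$ and $Y$ in $G/P$. The function $\delta$ is $G$-invariant, and
$$\delta(Y,X)=\delta(X,Y)^{-1},\qquad \delta(X\ell_1,Y\ell_2)=\ell_1^{-1}\delta(X,Y)\ell_2 .$$
Any pair with $\delta(X,Y)=d$ is a translate of $(N,dN)$, so $G$ acts transitively on such pairs.

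\begin{lem}\label{triangle}
Let $X,Y$ be transverse and let $d_1,d_2\in D$. There exists $Z$ with $\delta(X,Z)=d_1$ and $\delta(Z,Y)=d_2$ if and only if $\delta(X,Y)\in d_1d_2T$.
\end{lem}

\Pf Put $d=\delta(X,Y)$. By transitivity, $Z$ exists if and only if some triple has the invariants $d_1,d_2,d$. Up to translation, the triples $(X,Z,Y)$ with the first two invariants are $(d_1^{-1}N,N,ud_2N)$, where $u\in N$. The third invariant is $d$ exactly when $d_1ud_2\in NdN$, that is, when $u\in N^-d_1^{-1}dd_2^{-1}N^-$. Such a $u$ exists if and only if $d\in d_1Td_2=d_1d_2T$. \EPf

For $m\in M$ we denote by $[m]$ its conjugacy class in $M$. For $\ell\in L$ we write $\ell^*=\dot w_0^{-1}\ell\dot w_0$.

\begin{lem}\label{side}
Let $\ell=ma\in L$ be regular.\\
(1) If $\delta(Y,Y')\in mT$, then some conjugate of $\ell$ maps $Y$ to $Y'$.\\
(2) If $gX=X\ell^*$, and $Y$ is transverse to both $X$ and $gY$, then $\delta(Y,gY)\in[m]T$.
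\end{lem}

\Pf (1) We have $mT=\ell T$ and $\ell=\dot w_0\cdot\ell^*\dot w_0^{-1}$. Lemma \ref{triangle} gives $X$ with $\delta(Y,X)=\dot w_0$ and $\delta(X,Y')=\ell^*\dot w_0^{-1}$. Then $\delta(X\ell^*,Y')=\delta(X,Y)$, so some $g\in G$ satisfies $gX=X\ell^*$ and $gY=Y'$. By the first equality, $g$ is conjugate to an element of $\ell^*N$, hence to $\ell$ by (L1).

(2) Let $e=\delta(Y,X)$. Then $\delta(X,gY)=\delta(X(\ell^*)^{-1},Y)=\ell^*e^{-1}$. By Lemma \ref{triangle}, $\delta(Y,gY)\in e\ell^*e^{-1}T$, and $e\ell^*e^{-1}$ is conjugate to $\ell$ in $L$. \EPf

\subsection{The condition is sufficient}

We now prove Theorem \ref{main}. Set $\ell_i=m_ia_i$. Conjugating $m_i$ in $M$ does not change $\cC_i$, so we assume that $m_1\cdots m_k\in S^{k-2}$. Consider elements $d_1,\dots,d_{k-1}$ and $e_1,\dots,e_{k-2}$ of $D$ subject to
\begin{equation}\label{data}
d_j\in m_jT,\qquad e_1=d_1,\qquad e_j\in e_{j-1}d_jT\quad(2\leqslant j\leqslant k-2).
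\end{equation}
By \eqref{commute} and Proposition \ref{T}, the possible values of $e_{k-2}d_{k-1}$ form the set
\begin{equation}\label{values}
m_1\cdots m_{k-1}T^{2k-4}=m_1\cdots m_{k-1}S^{k-2}A .
\end{equation}
This set contains $\ell_k^{-1}$, and we choose the $d_j$ and $e_j$ so that $e_{k-2}d_{k-1}=\ell_k^{-1}$.

Pick $Y_0$ and $Y_{k-2}$ with $\delta(Y_0,Y_{k-2})=e_{k-2}$. For $j=k-2,\dots,2$ in turn, Lemma \ref{triangle} provides $Y_{j-1}$ with $\delta(Y_0,Y_{j-1})=e_{j-1}$ and $\delta(Y_{j-1},Y_j)=d_j$. Put $Y_{k-1}=Y_0\ell_k^{-1}$, so that $\delta(Y_{k-2},Y_{k-1})=e_{k-2}^{-1}\ell_k^{-1}=d_{k-1}$. We now have $\delta(Y_{j-1},Y_j)\in m_jT$ for $1\leqslant j\leqslant k-1$.

By Lemma \ref{side}, there are $h_j\in\cC_j$ with $h_jY_{j-1}=Y_j$. The element $h_k=(h_{k-1}\cdots h_1)^{-1}$ maps $Y_0$ to $Y_0\ell_k$, so it belongs to $\cC_k$ by (L1). Hence $1\in\cC_k\cdots\cC_1=\cC_1\cdots\cC_k$.

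\subsection{The condition is necessary}

Suppose that \eqref{horn} has a solution. We let $(g_1,\dots,g_k)$ vary near this solution in the manifold $\mathcal Z\simeq G^{k-1}$ of all tuples with product $1$, allowing the conjugacy classes to change. By (L2) we can write $g_i=x_i\tilde\ell_ix_i^{-1}$, where $x_i\in G$ and $\tilde\ell_i=\tilde m_i\tilde a_i\in L$ are continuous functions of $g_i$, and $\tilde\ell_i=\ell_i$ at the given solution. Set $Y=x_kN$, and $X_j=x_j\dot w_0N$ for $j<k$. Then $g_kY=Y\tilde\ell_k$ and $g_jX_j=X_j\tilde\ell_j^*$. We claim that each of the following open conditions holds on a dense set of these tuples:
\begin{enumerate}
\item[(a)] $Y$ is transverse to $X_j$, where $j\leqslant k-1$;
\item[(b)] $Y$ is transverse to $g_jY$, where $j\leqslant k-1$;
\item[(c)] $Y$ is transverse to $g_1\cdots g_jY$, where $j\leqslant k-2$.
\end{enumerate}

Each condition involves only a pair $(h,g_k)$, with $h=g_j$ or $h=g_1\cdots g_j$. Since $k\geqslant3$, this pair is part of a free basis of $\langle g_1,\dots,g_k\mid g_1\cdots g_k\rangle$, so the corresponding map $\mathcal Z\to G^2$ is open. It is thus enough to prove density in $h$, with $g_k$ fixed. For (b) and (c) this follows from (B1). For (a), replace $g_j$ by $yg_jy^{-1}$ with $y$ near $1$. By continuity and (L3), the image of $X_j$ in $G/P$ is replaced by its translate under $y$, and (B1) applies again. This proves the claim.

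Take a tuple satisfying all these conditions, and set $Y_j=g_1\cdots g_jY$, $d_j=\delta(Y_{j-1},Y_j)=\delta(Y,g_jY)$ and $e_j=\delta(Y,Y_j)$. By Lemmas \ref{triangle} and \ref{side}, the relations \eqref{data} hold with each $m_j$ replaced by a conjugate of $\tilde m_j$. Since $Y_{k-1}=Y\tilde\ell_k^{-1}$, we also have $e_{k-2}d_{k-1}=\tilde\ell_k^{-1}$. Using \eqref{values} and projecting to $M=L/A$, we find that $[\tilde m_1]\cdots[\tilde m_k]$ meets $S^{k-2}$. Now let the tuple tend to the given solution. As $M$ and $S$ are compact, $[m_1]\cdots[m_k]$ meets $S^{k-2}$. This completes the proof of Theorem \ref{main}. \EPf

\section{Orthogonal and unitary groups}\label{sec-classical}

In this section $G$ is ${\rm SO}_0(p,q)$, ${\rm SU}(p,q)$ or ${\rm Sp}(p,q)$, and $n=p-q\geqslant1$. Write $\F^{p,q}$ as the orthogonal sum of a positive definite space $\F^n$ and $q$ planes with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The element $(c_1,\dots,c_q;\rho)$ acts by $\diag(c_i,c_i)$ on the $i$-th plane and by $\rho$ on $\F^n$. It belongs to $M$ when $c_1\cdots c_q=\det\rho=1$ over $\R$, when $(c_1\cdots c_q)^2\det\rho=1$ over $\C$, and always over $\HH$. The roots in $\Phi^+$ are the $\epsilon_i$ and the $\epsilon_i\pm\epsilon_j$ with $i<j$.

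\subsection{The rank one subgroups}\label{rankone}

\paragraph{The roots $\epsilon_i$.} The group $G_\alpha$ acts on the sum of $\F^n$ and the $i$-th plane. We place $\F^n$ between the two isotropic basis vectors. Row and column reduction gives, for $z\in\F^n$ and $b\neq0$ with $b+\bar b=-|z|^2$,
$$u=\begin{bmatrix}1&-z^*&b\\0&I&z\\0&0&1\end{bmatrix},\qquad
n(u)=\begin{bmatrix}0&0&b\\0&I+zb^{-1}z^*&0\\ \bar b^{-1}&0&0\end{bmatrix}.$$
The middle block fixes $z^\perp$ and sends $z$ to $-zb^{-1}\bar b$. We have $n(u)\in K$ exactly when $|b|=1$. Put $c=-b$, and let $\sigma$ be the involution which fixes $\F^n$ and sends each of the two isotropic basis vectors to minus the other. Then
\begin{equation}\label{Ralpha}
R_\alpha=\big\{\sigma\cdot\diag\big(c,\rho(v,-c^{-2}),c\big)\ :\ |c|=1,\ {\rm Re}\,c\geqslant0,\ v\neq0\big\}.
\end{equation}
The case $z=0$ corresponds to ${\rm Re}\,c=0$, where the reflection is trivial. Since $\sigma$ commutes with the diagonal factor, $S_\alpha$ consists of the elements with
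$$c_i=cc',\qquad \rho=\rho(v,-c^{-2})\,\rho(v',-c'^{-2}),\qquad c_j=1\ \mbox{ for }j\neq i,$$
where $(c,v)$ and $(c',v')$ are as in \eqref{Ralpha}.

\paragraph{The roots $\epsilon_i\pm\epsilon_j$.} Here $G_\alpha$ is a copy of ${\rm SL}(2,\F)$. For $u=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ we have $n(u)=\left(\begin{smallmatrix}0&b\\-b^{-1}&0\end{smallmatrix}\right)$. So $S_\alpha$ consists of the elements with $(c_i,c_j)=(-b\bar b',-\bar bb')$, where $|b|=|b'|=1$, all other entries being trivial.

Over $\R$ and $\C$ these are the pairs $(c,c^{-1})$. The product of these sets over all the roots $\epsilon_i\pm\epsilon_j$ is then the group $\{\rho=I,\ c_1\cdots c_q=1\}$. Over $\HH$ we obtain all pairs of conjugate unit quaternions. Every unit quaternion is a product of two imaginary ones, so $S_{\epsilon_i-\epsilon_j}S_{\epsilon_i+\epsilon_j}={\rm Sp}(1)\times{\rm Sp}(1)$. When $q\geqslant2$, the product over all these roots is therefore $\{\rho=I\}$.

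\subsection{Proof of Theorem \ref{explicit} (1)}

The roots $\epsilon_i$ contribute $d=2q(k-2)$ reflections to an element of $S^{k-2}$. Hence $\rk(\rho)\leqslant d$ is necessary in all cases.

(a) Here the other roots allow us to adjust the $c_i$ freely. Over $\R$, the reflections in \eqref{Ralpha} are the orthogonal reflections in hyperplanes, and both $\rk(\rho)$ and $d$ are even. Over $\HH$, all reflections occur, including the trivial one. We conclude by Proposition \ref{reflections} (1).

(b) In \eqref{Ralpha}, write $c=e^{i(\pi-\beta)/2}$ with $\beta\in[0,2\pi]$, so that $-c^{-2}=e^{i\beta}$. We see that $m=(c_1,\dots,c_q;\rho)$ lies in $S^{k-2}$ if and only if $\rho$ is a product of $d$ reflections with angles $\beta_j\in[0,2\pi]$ such that
$$c_1\cdots c_q=(-1)^{d/2}e^{-i\sum\beta_j/2}.$$
The determinant condition shows that
\begin{equation}\label{sign}
\varepsilon(m)=c_1\cdots c_q\,e^{i\Psi(\rho)/2}
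\end{equation}
is equal to $\pm1$. If $\rk(\rho)<d$, we diagonalize $\rho$ and add trivial reflections with angles $0$ or $2\pi$. Then $\sum\beta_j$ can be $\Psi(\rho)$ or $\Psi(\rho)+2\pi$, so both signs are allowed. If $\rk(\rho)=d$, then $\sum\beta_j=\Psi(\rho)$ by Proposition \ref{reflections} (2), and the only sign allowed is $(-1)^{d/2}$.

(c) Since $\rho(vx,x^{-1}\lambda x)=\rho(v,\lambda)$, the pairs $(c,\rho)$ appearing in \eqref{Ralpha} are exactly those where $\rho$ is a reflection and $\Theta(\rho)+2\Theta(c)=\pi$. The inequality is therefore necessary, by Proposition \ref{reflections} (3).

Conversely, let $(c,\rho)$ satisfy the two conditions. Diagonalizing, write $\rho$ as a product of $k-2$ matrices $\rho^{(j)}$ with $\rk(\rho^{(j)})\leqslant2$ and $\sum\Theta(\rho^{(j)})=\Theta(\rho)$. The numbers $2\theta_j=\pi-\Theta(\rho^{(j)})/2$ lie in $[0,\pi]$, and their sum is at least $\Theta(c)$. So $c$ is a product of elements $c^{(j)}$ with $\Theta(c^{(j)})\leqslant2\theta_j$. By Proposition \ref{reflections} (4), $c^{(j)}$ is a product of two elements of angle $\theta_j$, and $\rho^{(j)}$ is a product of two reflections of angle $\pi-2\theta_j$. Hence $(c^{(j)},\rho^{(j)})\in S$ for each $j$. \EPf

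\section{The other simple groups}\label{sec-other}

We now prove Theorem \ref{explicit} (2), so $G$ is simple and linear. The case of ${\rm Sp}(q,q)$ is immediate. Indeed $M={\rm Sp}(1)^q$, and the computation leading to \eqref{Ralpha} applies to the root $2\epsilon_i$, with no middle block and with $c$ imaginary. It shows that $S_{2\epsilon_i}$ is the $i$-th factor of $M$.

\subsection{Reduction to the identity component}

Let $S^0$ be the product of the $S_\alpha$ with $\alpha\in\Phi^+$ and $\dim N_\alpha>1$. It is contained in the identity component $M^0$, by Lemma \ref{R}. The Lie algebra $\mf m_\alpha$ of $M_\alpha$ is an ideal of the Lie algebra $\mf m$ of $M$.

\begin{lem}\label{component}
We have $\mf m=\sum_\alpha\mf m_\alpha$. If $S^0=M^0$, then $S=M$.
\end{lem}

\Pf Let $a\in A$ be regular. Proper normal subgroups of $G$ are central, so for any $m\in M$ the element $(ma)^{-1}$ is a product of conjugates of $a^{\pm1}$. By Theorem \ref{main}, $m$ lies in a power of $S$. Thus the $S_\alpha$ generate $M$, which gives the first assertion.

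If $\dim N_\alpha=1$, then $G_\alpha$ is a quotient of ${\rm SL}(2,\R)$, because $G$ is linear. In this case $S_\alpha$ is the image of $\{\pm I\}$. These subgroups commute, as they lie in the complexification of $A$. Their product is therefore a group $F$, and we have $S=FS^0$ and $M=FM^0$. \EPf

\subsection{One-parameter subgroups}

Fix a Cartan subalgebra $\mf t$ of $\mf m$. Call $Y\in\mf t$ \emph{adapted to $\alpha$} if $\exp(\R Y)\subset S_\alpha$. Suppose that we can choose one adapted vector for each positive root with $\dim N_\alpha>1$, in such a way that the chosen vectors span $\mf t$. Then $S^0$ contains $\exp\mf t$, and so $S^0=M^0$ by invariance under conjugation.

\begin{lem}\label{circles}
If $G_\alpha$ has Lie algebra $\mf{so}(n+1,1)$ with $n\geqslant2$, or $\mf{su}(n+1,1)$ with $n\geqslant1$, then the vectors adapted to $\alpha$ span $\mf t\cap\mf m_\alpha$. In the first case, they include all the elements of $\mf t\cap\mf m_\alpha$ which generate rotations of a single plane of $\mf g_\alpha=\R^n$.
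\end{lem}

\Pf In the first case $\mf m_\alpha=\mf{so}(n)$. Let $Y$ generate the rotations of a plane. By \eqref{Ralpha} with $v$ in this plane, there is $r\in R_\alpha$ with $\Ad(r)Y=-Y$. Then $S_\alpha$ contains $\exp(tY)r\exp(-tY)\cdot r^{-1}=\exp(2tY)$.

In the second case $G_\alpha$ is a quotient of ${\rm SU}(n+1,1)$, and $\mf m_\alpha=\mf u(n)$. Taking $v=v'$ in Section \ref{rankone}, we see that $S_\alpha$ contains the image of the circle $\{\diag(c,\rho(v,c^{-2}),c):|c|=1\}$. When $v$ runs through an orthonormal basis, these circles generate a maximal torus. \EPf

If $G$ is quasi-split, which includes the split and complex groups, then $\mf m$ is abelian. Each $G_\alpha$ then has Lie algebra $\mf{sl}(2,\R)$, $\mf{so}(3,1)$ or $\mf{su}(2,1)$, and $\dim\mf m_\alpha\leqslant1$. Lemmas \ref{component} and \ref{circles} give $S=M$.

The remaining algebras are listed in Table \ref{table}, whose data come from \cite[Appendix C]{K}. Recall that $\mf{sl}(2,\HH)$, $\mf{so}^*(6)$ and $\mf{so}^*(8)$ are isomorphic to $\mf{so}(5,1)$, $\mf{su}(3,1)$ and $\mf{so}(6,2)$.

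\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
$\mf g$ & $\mf m$ & Roots in $\Phi^+$ with $\dim N_\alpha>1$, and $\mf m_\alpha$\\
\hline
$\mf{sl}(q,\HH)$, $q\geqslant3$ & $\mf{su}(2)^q$ & $\epsilon_i-\epsilon_j$: $\mf{so}(4)$\\
$\mf{so}^*(4q)$, $q\geqslant3$ & $\mf{su}(2)^q$ & $\epsilon_i\pm\epsilon_j$: $\mf{so}(4)$\\
$\mf{so}^*(4q+2)$, $q\geqslant2$ & $\mf{su}(2)^q\oplus\R$ & $\epsilon_i\pm\epsilon_j$: $\mf{so}(4)$;\ \ $\epsilon_i$: $\mf u(2)$\\
$\mf e_{7(-5)}$ & $\mf{su}(2)^3$ & 12 roots: $\mf{so}(4)$\\
$\mf e_{6(-14)}$ & $\mf u(4)$ & 2 roots: $\mf{so}(6)$;\ \ 2 roots: $\mf u(4)$\\
$\mf e_{7(-25)}$ & $\mf{so}(8)$ & 6 roots: $\mf{so}(8)$\\
$\mf e_{8(-24)}$ & $\mf{so}(8)$ & 12 roots: $\mf{so}(8)$\\
$\mf e_{6(-26)}$ & $\mf{so}(8)$ & 3 roots: $\mf{so}(8)$\\
$\mf f_{4(-20)}$ & $\mf{so}(7)$ & 1 root: $\mf{so}(7)$\\
\hline
\end{tabular}
\caption{The remaining simple Lie algebras}\label{table}
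\end{table}

In the first four rows, let $Y_i\in\mf t$ be the coroot of the $i$-th factor $\mf{su}(2)$. When $\mf m_\alpha=\mf{so}(4)$ is the sum of the factors $i$ and $j$, both $Y_i+Y_j$ and $Y_i-Y_j$ are adapted to $\alpha$.
\begin{itemize}
\item For $\mf{sl}(q,\HH)$, choose $Y_i+Y_j$ for the root $\epsilon_i-\epsilon_j$. These vectors span $\mf t$, because $q\geqslant3$.
\item For $\mf{so}^*(4q)$ and $\mf{so}^*(4q+2)$, choose $Y_i\pm Y_j$ for $\epsilon_i\pm\epsilon_j$. In the second case, choose also a vector adapted to $\epsilon_1$ which is not in $[\mf m,\mf m]$.
\item For $\mf e_{7(-5)}$, some pair of factors $\{i,j\}$ occurs for two different roots, and we choose $Y_i\pm Y_j$ for them. By Lemma \ref{component} another pair also occurs, and it provides a third independent vector.
\item For $\mf e_{6(-14)}$, $\mf e_{7(-25)}$ and $\mf e_{8(-24)}$, we have $\dim\mf t=4$. There are four roots for which $\dim(\mf t\cap\mf m_\alpha)$ is at least $3,3,4,4$ respectively. By Lemma \ref{circles} we can choose four independent vectors one after the other.
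\end{itemize}

\subsection{The octonionic cases}

In the last two rows of the table there are fewer roots than $\dim\mf t$, and we use Proposition \ref{convex} instead. We take as coordinates on $\mf t$ the rotation angles in the vector representation of $\mf m$.

\paragraph{A. The algebra $\mf e_{6(-26)}$.} The group $M^0$ is a quotient of ${\rm Spin}(8)$, whose alcove has vertices
$$0,\quad \xi_1=(2\pi,0,0,0),\quad \xi_2=(\pi,\pi,\pi,\pi),\quad \xi_3=(\pi,\pi,\pi,-\pi),\quad (\pi,\pi,0,0).$$
The three positive root spaces are the vector representation and the two half-spin representations. In these, $\xi_1$, $\xi_2$ and $\xi_3$ respectively generate rotations of a single plane. By Lemma \ref{circles}, $S^0$ contains the image of
$$E([0,\xi_1])\,E([0,\xi_2])\,E([0,\xi_3])=E(I).$$
The convex set $I$ contains $0,\xi_1,\xi_2,\xi_3$. It contains the last vertex too, because
$$(\pi,\pi,0,0)=(0,0,-\pi,0)+\tfrac12\xi_2+\tfrac12\xi_3$$
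and the first term is conjugate to $\frac12\xi_1$. So $I$ is the whole alcove, and $S^0=M^0$.

\paragraph{B. The algebra $\mf f_{4(-20)}$.} Here $M={\rm Spin}(7)$ acts on $\mf g_\alpha=\R^8$ by the spin representation and on $\mf g_{2\alpha}=\R^7$ by the vector representation. Its alcove has vertices $0$, $(2\pi,0,0)$, $(\pi,\pi,0)$ and $\xi=(\pi,\pi,\pi)$.

Choose nonzero vectors $X\in\mf g_\alpha$ and $Z\in\mf g_{2\alpha}$. Together with their images under the Cartan involution, they generate a subalgebra $\mf h\simeq\mf{su}(2,1)$ \cite[Chapter IX, \S3]{H}. By \eqref{Ralpha}, $R_\alpha$ contains the elements $\tau h(\theta)$ for $|\theta|\leqslant\pi/2$, where $\tau$ and $h(\theta)$ are the images in $G$ of the elements
$$\sigma\cdot\diag(1,-1,1)\qquad\mbox{and}\qquad\diag(e^{i\theta},e^{-2i\theta},e^{i\theta})$$
of ${\rm SU}(2,1)$. We identify these two factors.

We have $\tau^2=1$ and $\tau=n(\exp tX)$ for some $t>0$. So $\tau$ commutes with the stabilizer of $X$ in $M$, which is ${\rm G}_2$. All automorphisms of ${\rm Spin}(7)$ are inner, and the centralizer of ${\rm G}_2$ in ${\rm Spin}(7)$ is the center, because ${\rm G}_2$ is irreducible on $\R^7$. Hence $\tau$ centralizes $M$.

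The stabilizer of $(X,Z)$ in $M$ is ${\rm SU}(3)$, and it centralizes $\mf h$. Its centralizer in $\mf{so}(7)$ is a line, conjugate to $\R(1,1,1)$. The element $\exp(x,x,x)$ rotates the plane of ${\rm SU}(3)$-fixed spinors through $\pm3x/2$. This plane is $\mf h\cap\mf g_\alpha$, which $h(\theta)$ rotates through $\pm3\theta$. So $h(\theta)$ is conjugate to $\exp(2\theta,2\theta,2\theta)$.

It follows that $R_\alpha\supset\tau E([0,\xi])$, and that $S$ contains $E([0,\xi])\,E([0,\xi])=E(I)$. The convex set $I$ contains $0$ and $\xi$, as well as
$$(2\pi,0,0)=\xi+(\pi,-\pi,-\pi)\qquad\mbox{and}\qquad(\pi,\pi,0)=\tfrac12\xi+\tfrac12(\pi,\pi,-\pi).$$
Thus $S=M$. This completes the proof of Theorem \ref{explicit}. \EPf

\section{Groups with trivial center}\label{sec-adjoint}

\noindent{\em Proof of Corollary \ref{adjoint}}. By Theorem \ref{main}, all $k$-tuples of loxodromic classes are realized if and only if $S^{k-2}=M$; for the necessity, take $m_2=\dots=m_k=1$. A group with trivial center is linear. By Theorem \ref{explicit} (2), it remains to consider the quotient by its center $Z$ of a group $G$ of Section \ref{sec-classical}. We must decide when $ZS^{k-2}=M$ in $G$. With $n=p-q$ and $d=2q(k-2)$, the claim is that this holds exactly when $n\leqslant d+1$ over $\R$, and when $n\leqslant d$ over $\C$ or $\HH$.

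The group $Z$ consists of finitely many scalars $\zeta$. If $n$ exceeds the stated bound, a generic $\rho$ satisfies $\rk(\zeta\rho)>d$ for all of them, so $ZS^{k-2}\neq M$. If $n$ satisfies the bound, Theorem \ref{explicit} (1) gives $S^{k-2}=M$, except possibly in the following two cases.

(1) Let $G={\rm Sp}(p,1)$ and $n\leqslant d$. The values of $\Theta(\rho)+2\Theta(c_1)$ at $m$ and at $-m$ add up to $(n+2)\pi\leqslant2d\pi$. Hence $m$ or $-m$ lies in $S^{k-2}$.

(2) Let $G={\rm SU}(p,q)$ and $n=d$. Then $Z$ is generated by $\zeta=e^{2\pi i/(d+2q)}$. Let $m=(c_1,\dots,c_q;\rho)\in M$. If $\rk(\zeta^s\rho)<d$ for some $s$, we are done. Otherwise, let $\nu_s$ be the number of eigenvalues which cross $1$ as $\zeta^s\rho$ is rotated to $\zeta^{s+1}\rho$. Then
$$\Psi(\zeta^{s+1}\rho)=\Psi(\zeta^s\rho)+\frac{2\pi d}{d+2q}-2\pi\nu_s,$$
and \eqref{sign} gives $\varepsilon(\zeta^{s+1}m)=-(-1)^{\nu_s}\varepsilon(\zeta^sm)$. A full turn has $d+2q$ steps and only $d$ crossings, so $\nu_s=0$ for some $s$. Both signs therefore occur on $Zm$, and $Zm$ meets $S^{k-2}$. \EPf

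\end{document}
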